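\documentclass[12pt]{amsart}

\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\rel}{\operatorname{rel}}
\newcommand{\Alt}{\operatorname{Alt}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Span}{\operatorname{span}}

\begin{document}

\title[Twists and polynomial rings among elliptic algebras]
{Twists and polynomial rings among\\ Feigin and Odesskii's elliptic algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
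Chirvasitu, Kanda, and Smith proved that moving $\tau$ by an $n$-torsion point
replaces the elliptic algebra $Q_{n,k}(E,\tau)$ by an explicit twist, and that
$Q_{n,k}(E,\tau)$ is a polynomial ring if $\tau=0$ or $k=n-1$. We give a short
self-contained proof. All the relations are obtained from one tensor, whose
coefficients do not involve $k$. The twist is read off from the way this tensor
moves under translation, and the case $\tau=0$ from its residue. The case $k=n-1$
then follows by comparing $n^2$ zeros with $n^2$ poles. No addition formula for
theta functions, and no knowledge of the dimension of the space of relations, is
required.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\subsection{Notation and conventions}

The base field is $\CC$. Let $n>k\ge 1$ be coprime integers and let
$k'\in\{1,\ldots,n-1\}$ be the inverse of $k$ in $\ZZ_n=\ZZ/n\ZZ$. Put
$e(z)=e^{2\pi iz}$ and $\omega=e(\frac1n)$. Let $E=\CC/\Lambda$, where
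$\Lambda=\ZZ+\ZZ\eta$ and $\operatorname{Im}\eta>0$.

Let $V$ have basis $x_i$, $i\in\ZZ_n$. We denote its tensor algebra by $TV$ and the
anti-symmetric tensors in $V\otimes V$ by $\Alt^2V$. The Heisenberg group
$H_n\subseteq\GL(V)$ is generated by
\[
S:x_i\mapsto\omega^ix_i \qquad\text{and}\qquad T:x_i\mapsto x_{i+1}.
\]
Since $ST=\omega TS$, any two elements of $H_n$ commute up to a scalar.

\subsection{The algebras $Q_{n,k}(E,\tau)$ and the main theorem}

The algebras of the title were introduced by Feigin and Odesskii \cite{OF89}. We use
the conventions of Chirvasitu, Kanda, and Smith \cite{CKS1}. For
$\tau\notin\frac1n\Lambda$, the algebra $Q_{n,k}(E,\tau)$ is the quotient of $TV$ by
the ideal generated by the values at $z=\tau$ of the functions
\begin{equation}\label{eq.rij}
r_{ij}(z)\;=\;\sum_{r\in\ZZ_n}
\frac{\theta_{j-i+(k-1)r}(0)}{\theta_{j-i-r}(-z)\,\theta_{kr}(z)}\;
x_{j-r}\otimes x_{i+r},\qquad i,j\in\ZZ_n .
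\end{equation}
The theta functions $\theta_\alpha$ are defined in \eqref{eq.theta.alpha}. At points
of $\frac1n\Lambda$ one uses the limits of the lines $\CC r_{ij}(z)$ instead; see
Definition~\ref{def.Q}.

If $\phi$ is a graded automorphism of a graded algebra $A$, the \textsf{twist}
$A^\phi$ is $A$ with the new product $x*y=\phi^{\deg y}(x)\,y$. An equality between
algebras generated by $V$ means that $\operatorname{id}_V$ extends to an isomorphism.

\begin{theorem}[{\cite[Thm.~4.3, Props.~5.1 and 5.5]{CKS1}}]\label{thm.main}
Let $\tau\in\CC$ be arbitrary.
\begin{enumerate}
\item For $a,b\in\ZZ$, the map $\phi=T^{-(k'+1)b}S^{-(k+1)a}$ extends to an
automorphism of $Q_{n,k}(E,\tau)$, and
\[
Q_{n,k}\big(E,\tau+\tfrac an+\tfrac bn\eta\big)\;=\;Q_{n,k}(E,\tau)^\phi .
\]
\item $Q_{n,k}(E,0)=\CC[x_0,\ldots,x_{n-1}]$.
\item $Q_{n,n-1}(E,\tau)=\CC[x_0,\ldots,x_{n-1}]$.
\end{enumerate}
\end{theorem}

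Our purpose is to give a simpler proof of this theorem. We take for granted only the
classical properties of the order-one theta function listed in \S\ref{sec.theta},
and the fact that a non-zero elliptic function has as many zeros as poles.

\subsection{Earlier proofs}

Parts (2) and (3) were asserted in \cite[\S1.2, Rmk.~1]{OF89}. The proof of (3) in
\cite{CKS1} is by far the longest of the three. It obtains the dimension of the space
of relations for $k=1$ from a theta function identity in Odesskii's survey
\cite[(30)]{Od}. It then passes to a second presentation, due to De Laet, compares
the ranks of the matrices attached to $k$ and $n-k$, and checks that the new
relations are anti-symmetric. Odd and even $n$ are treated separately, as are the
$n$-torsion points. In \cite{CKS3} the anti-symmetry check is replaced by a map to a
twisted homogeneous coordinate ring, but the dimension count remains.

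None of these steps occurs below. Our main observation is that (3) is a consequence
of (1) and (2). When $k=n-1$, part (1) makes the space of relations constant on each
coset of the $n$-torsion subgroup, and the $r_{ij}$ have too few poles for that to
happen unless the space is constant on all of $E$. Counting zeros is of course a
classical device; in \cite{CKS4} it is applied to determinants of $R$-matrices.

Part (1) is proved in \cite{CKS1} by transforming each $r_{ij}$, solving a system of
equations in the indices to recognize the result, and extending to the torsion points
by a density argument. We use the same two translation rules for the
$\theta_\alpha$, but apply them to one matrix in which $i$, $j$, and $k$ do not
appear, and we treat all $\tau$ at once. The principle that translation by an
$n$-torsion point acts through $H_n$ goes back to Belavin's $R$-matrix \cite{Bel};
see also \cite[\S2]{CKS4}. Our proof of (2) is the limit computation of \cite{CKS1},
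shortened by the present notation. Lemmas~\ref{lem.theta} and \ref{lem.twist} are
standard, and are proved here to keep the argument self-contained.

\subsection{The contents of this paper}

Sections~\ref{sec.theta} and \ref{sec.def} contain the definitions.
Theorem~\ref{thm.main}(1) is proved in Section~\ref{sec.twist}, and parts (2) and (3)
in Section~\ref{sec.special}. That section ends with two complements that are not
needed for the proof. One of them lists all $(k,\tau)$ for which $Q_{n,k}(E,\tau)$ is
the polynomial ring.

\section{The theta functions $\theta_\alpha$}\label{sec.theta}

The entire function $\theta(z)=\sum_{m\in\ZZ}(-1)^me\big(mz+\frac12m(m-1)\eta\big)$
satisfies
\[
\theta(z+1)=\theta(z),\qquad \theta(z+\eta)=\theta(-z)=-e(-z)\theta(z),
\]
as one sees by reindexing the sum. Its zeros are simple and are the points of
$\Lambda$; this is \cite[Ch.~I, Lem.~4.1]{Mum}, since
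$\theta(z)=\vartheta(z-\frac12-\frac\eta2,\eta)$. For $\alpha\in\ZZ$, put
\begin{equation}\label{eq.theta.alpha}
\theta_\alpha(z)\;=\;e(\alpha z+c_\alpha)\prod_{m=0}^{n-1}
\theta\big(z+\tfrac mn+\tfrac\alpha n\eta\big),
\qquad c_\alpha=\tfrac{\alpha}{2n}+\tfrac{\alpha(\alpha-n)}{2n}\eta .
\end{equation}

\begin{lemma}\label{lem.theta}
The function $\theta_\alpha$ depends only on $\alpha$ modulo $n$, and
\begin{enumerate}
\item its zeros are simple and form the set
$-\frac\alpha n\eta+\frac1n\ZZ+\ZZ\eta$;
\item $\theta_\alpha(z+\frac1n)=\omega^\alpha\theta_\alpha(z)$ and
$\theta_\alpha(z+\frac1n\eta)=e(-z-c_1)\,\theta_{\alpha+1}(z)$;
\item $\theta_0/\theta_\alpha$ is $\Lambda$-periodic;
\item $\theta_{-\alpha}(0)=-\omega^{-\alpha}\theta_\alpha(0)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) is visible in \eqref{eq.theta.alpha}. The product
$\theta_0(z)=\prod_m\theta(z+\frac mn)$ has period $\frac1n$ and satisfies
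$\theta_0(z+\eta)=\theta_0(-z)=-e(-nz)\theta_0(z)$. Moreover
$\theta_\alpha(z)=e(\alpha z+c_\alpha)\,\theta_0(z+\frac\alpha n\eta)$. The equality
$\theta_{\alpha+n}=\theta_\alpha$, part (2), and part (4) therefore follow,
respectively, from
\[
c_{\alpha+n}-c_\alpha=\tfrac12+\alpha\eta,\qquad
c_{\alpha+1}-c_\alpha=c_1+\tfrac\alpha n\eta,\qquad
c_{-\alpha}-c_\alpha=\alpha\eta-\tfrac\alpha n .
\]
Applying each rule in (2) $n$ times gives (3).
\end{proof}

\section{The relations for $Q_{n,k}(E,\tau)$}\label{sec.def}

\subsection{The definition for all $\tau$}

If $f$ is a non-zero meromorphic function on $\CC$ with values in $V\otimes V$, let
$f[\tau]$ be its first non-zero Laurent coefficient at $\tau$, and let $\ord_\tau f$
be the corresponding exponent. For $f=0$ put $f[\tau]=0$.

\begin{definition}\label{def.Q}
For $\tau\in\CC$, let
\[
\rel(\tau)=\Span\{r_{ij}[\tau]\mid i,j\in\ZZ_n\}
\qquad\text{and}\qquad Q_{n,k}(E,\tau)=TV/(\rel(\tau)).
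\]
\end{definition}

The numerators in \eqref{eq.rij} are constant, so $r_{ij}[\tau]=r_{ij}(\tau)$ when
$\tau\notin\frac1n\Lambda$. For every $\tau$, if $r_{ij}\neq0$, then
$\CC r_{ij}[\tau]$ is the limit of the lines $\CC r_{ij}(z)$ as $z\to\tau$. Thus
Definition~\ref{def.Q} is a restatement of \cite[Defn.~3.11]{CKS1}.

\subsection{One tensor that gives all the relations}

Define
\[
C_{p,q}(z)\;=\;\frac{\theta_{p+q}(0)}{\theta_p(-z)\,\theta_q(z)}
\qquad\text{and}\qquad
\rho(z)\;=\;\sum_{p,q\in\ZZ_n}C_{p,q}(z)\;x_p\otimes x_{k'q}.
\]
Give $x_i\otimes x_j$ the \textsf{weight} $i+j\in\ZZ_n$, and let $\rho_s$ be the
component of $\rho$ of weight $s$. Putting $p=j-i-r$ and $q=kr$ in \eqref{eq.rij}
gives
\[
r_{ij}\;=\;(T^i\otimes T^i)\,\rho_{j-i}.
\]
Since $S\otimes S$ multiplies $\rho_s$ by $\omega^s$, it follows that
\begin{equation}\label{eq.orbit}
\rel(\tau)\;=\;\sum_{\sigma\in H_n}(\sigma\otimes\sigma)\,W(\tau),
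\qquad\text{where}\quad W(\tau)=\Span\{\rho_s[\tau]\mid s\in\ZZ_n\}.
\end{equation}
In particular, every element of $H_n$ extends to an automorphism of
$Q_{n,k}(E,\tau)$.

\section{Twisting}\label{sec.twist}

\subsection{The relations of a twist}

For twists in general, see \cite[\S8]{ATV} and \cite{Zh}. We need only the quadratic
case.

\begin{lemma}\label{lem.twist}
Let $A=TV/(R)$ with $R\subseteq V\otimes V$, and let $\phi\in\GL(V)$ satisfy
$(\phi\otimes\phi)R=R$. Then $A^\phi=TV/((1\otimes\phi)R)$.
\end{lemma}

\begin{proof}
In degree $m$, the homomorphism $TV\to A^\phi$ extending $\operatorname{id}_V$ is the
bijection $\phi^{m-1}\otimes\cdots\otimes\phi\otimes1$ followed by the quotient map
$V^{\otimes m}\to A_m$. So it is onto, and its kernel is the sum over
$0\le l\le m-2$ of the spaces
$V^{\otimes(m-2-l)}\otimes(\phi^{-l-1}\otimes\phi^{-l})R\otimes V^{\otimes l}$. By
hypothesis, $(\phi^{-l-1}\otimes\phi^{-l})R=(1\otimes\phi)R$.
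\end{proof}

\subsection{Translation by an $n$-torsion point}

In view of Lemma~\ref{lem.twist}, the next result proves Theorem~\ref{thm.main}(1).

\begin{theorem}\label{thm.twist}
Let $\zeta=\frac an+\frac bn\eta$ with $a,b\in\ZZ$, and let
$\phi=T^{-(k'+1)b}S^{-(k+1)a}$. Then
\[
\rel(\tau+\zeta)\;=\;(1\otimes\phi)\rel(\tau)\qquad\text{for all }\tau\in\CC .
\]
\end{theorem}

\begin{proof}
By Lemma~\ref{lem.theta}(2),
\[
C_{p,q}\big(z+\tfrac1n\big)=\omega^{p-q}\,C_{p,q}(z),\qquad
C_{p,q}\big(z+\tfrac1n\eta\big)=e\big(2z+\tfrac1n\eta\big)\,C_{p-1,q+1}(z).
\]
So, up to a nowhere vanishing entire factor, these two translations act on $\rho$ as
$S\otimes S^{-k}$ and $T\otimes T^{-k'}$. Hence there is a nowhere vanishing entire
function $u$ such that
\begin{equation}\label{eq.key}
\rho(z+\zeta)\;=\;u(z)\,(g\otimes h)\,\rho(z),
\qquad g=T^bS^a,\quad h=T^{-k'b}S^{-ka}.
\end{equation}
The operator $g\otimes h$ permutes the weight spaces, so taking leading coefficients
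of the weight components in \eqref{eq.key} gives $W(\tau+\zeta)=(g\otimes h)W(\tau)$.
For $\sigma\in H_n$, the operator $\sigma g\otimes\sigma h$ is a non-zero multiple of
$(1\otimes\phi)(\sigma g\otimes\sigma g)$, because $\phi$ is a multiple of $hg^{-1}$.
Now sum over $\sigma$ and use \eqref{eq.orbit}.
\end{proof}

Taking $\zeta\in\Lambda$ shows that $\rel(\tau)$ depends only on the image of $\tau$
in $E$. The theorem is also stated in \cite{CKS1} in the form
\[
Q_{n,k}(E,\tau+\psi(\sigma))=Q_{n,k}(E,\tau)^{\sigma^{k+1}},\qquad\sigma\in H_n,
\]
where $\psi(\sigma)=-\frac ln-\frac{km}{n}\eta\in E$ when $\sigma$ is a multiple of
$T^mS^l$. This is the case $(a,b)=(-l,-km)$, for then $\phi$ is a multiple of
$\sigma^{k+1}$.

\section{The polynomial rings among the $Q_{n,k}(E,\tau)$'s}\label{sec.special}

\subsection{The case $\tau=0$}

Theorem~\ref{thm.main}(2) is the following statement.

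\begin{proposition}\label{prop.zero}
$\rel(0)=\Alt^2V$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem.theta}(1), $\theta_\alpha(0)=0$ exactly when $\alpha=0$ in $\ZZ_n$.
So, for $s\ne0$, the only terms of $\rho_s$ with a pole at $0$ are
$C_{s,0}\,x_s\otimes x_0$ and $C_{0,ks}\,x_0\otimes x_s$. These poles are simple, and
their residues give
\[
\rho_s[0]\;=\;\theta_0'(0)^{-1}\,(x_s\otimes x_0-x_0\otimes x_s).
\]
The $H_n$-translates of these tensors span $\Alt^2V$.

By \eqref{eq.orbit}, it remains to show that $\rho_0[0]\in\Alt^2V$. Each coefficient
of $\rho_0=\sum_pC_{p,-kp}\,x_p\otimes x_{-p}$ is either identically zero, as
$C_{0,0}$ is, or finite and non-zero at $0$. Thus $\rho_0[0]=\rho_0(0)$. This tensor
is anti-symmetric because Lemma~\ref{lem.theta}(4) gives $C_{-p,-q}(0)=-C_{p,q}(0)$
for $p,q\neq0$.
\end{proof}

\subsection{The case $k=n-1$}

The two factors in the denominator of $C_{p,q}$ have a common zero only if $p+q=0$,
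and then the numerator vanishes. Consequently
\begin{equation}\label{eq.poles}
\text{the poles of each $r_{ij}$ are simple and lie in $\tfrac1n\Lambda$.}
\end{equation}
Together with Proposition~\ref{prop.zero}, the next result proves
Theorem~\ref{thm.main}(3).

\begin{proposition}\label{prop.const}
If $k=n-1$, then $\rel(\tau)$ does not depend on $\tau\in\CC$.
\end{proposition}

\begin{proof}
Let $\lambda$ be a linear form on $V\otimes V$ that vanishes on $\rel(\tau)$. Since
$k+1=k'+1=n$, we have $\phi=1$ in Theorem~\ref{thm.twist}. So $\lambda$ kills
$r_{ij}[w]$ for all $w\in\tau+\frac1n\Lambda$.

Suppose that $f=\lambda\circ r_{ij}$ is not identically zero. Then
$\ord_wf\ge\ord_wr_{ij}$ for all $w$, with strict inequality for
$w\in\tau+\frac1n\Lambda$. A half-open fundamental parallelogram $P$ for $\Lambda$
contains $n^2$ points of each coset of $\frac1n\Lambda$, so \eqref{eq.poles} gives
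\[
\sum_{w\in P}\ord_wf\;\ge\;n^2+\sum_{w\in P}\ord_wr_{ij}\;\ge\;0 .
\]
But $\theta_0(z)\theta_0(-z)f(z)$ is an elliptic function by
Lemma~\ref{lem.theta}(3), and $\theta_0(z)\theta_0(-z)$ has $2n$ zeros in $P$. The
sum on the left is therefore $-2n$, a contradiction.

Thus $\lambda\circ r_{ij}=0$ for all $i$ and $j$, and $\lambda$ vanishes on
$\rel(\tau')$ for every $\tau'$. Hence $\rel(\tau')\subseteq\rel(\tau)$ for all
$\tau$ and $\tau'$.
\end{proof}

The proof of Theorem~\ref{thm.main} is complete.

\subsection{Two complements}

The first says exactly when the polynomial ring occurs.

\begin{corollary}
The equality $Q_{n,k}(E,\tau)=\CC[x_0,\ldots,x_{n-1}]$ holds if and only if $k=n-1$
or $n\tau=(k+1)\tau=0$ in $E$.
\end{corollary}

\begin{proof}
By Theorem~\ref{thm.main}(3), we may assume $k\neq n-1$. If
$\tau\notin\frac1n\Lambda$, then $x_1\otimes x_1$ has the non-zero coefficient
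$C_{1,k}(\tau)$ in $\rho(\tau)\in\rel(\tau)$, so $\rel(\tau)\ne\Alt^2V$.

If $\tau=\frac an+\frac bn\eta$ with $a,b\in\ZZ$, then
$\rel(\tau)=(1\otimes\phi)\Alt^2V$ with $\phi$ as in Theorem~\ref{thm.twist}. This
equals $\Alt^2V$ if and only if $v\,\phi(w)=w\,\phi(v)$ in the polynomial ring for
all $v,w\in V$. By unique factorization, that happens if and only if $\phi$ is a
scalar, i.e., if and only if $n$ divides $(k+1)a$ and $(k'+1)b$. As $k'+1=k'(k+1)$ in
$\ZZ_n$, this says that $(k+1)\tau\in\Lambda$.
\end{proof}

The second concerns the definition at torsion points. In \cite[\S3.3.2]{CKS1} the
relations are also described as the image of the operator
$x_i\otimes x_j\mapsto\theta_0(-z)\cdots\theta_{n-1}(-z)\,r_{ij}(z)$, extended
holomorphically and evaluated at $z=\tau$. At a point $\zeta\in\frac1n\Lambda$ this
image is the span of the residues of the $r_{ij}$. For $\zeta=0$ that span is
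$\Alt^2V$, by the proof of Proposition~\ref{prop.zero}. The proof of
Theorem~\ref{thm.twist}, with residues in place of leading coefficients, then shows
that for any $\zeta\in\frac1n\Lambda$ it is $(1\otimes\phi)\Alt^2V=\rel(\zeta)$. So
the two definitions agree, as was shown in \cite[Prop.~3.15]{CKS1}, and the proof
above covers both.

\end{document}
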